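\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\eb}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\cone}{\mathcal C}
\newcommand{\Gen}{\mathcal G}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rk}}
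\newcommand{\type}{r}

\begin{document}

\title{Almost Gorenstein Ehrhart rings of $(0,1)$-polytopes and their facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Let $P$ be a $(0,1)$-polytope with the integer decomposition property whose Ehrhart ring is almost Gorenstein.
    We prove that every facet of $P$ at lattice distance at least two from an interior lattice point of least degree is a unimodular simplex.
    We then determine all matroids with almost Gorenstein base rings; when the rank and the corank are at least three, such a ring is Gorenstein.
    We also determine all h-perfect graphs, and in particular all perfect graphs, whose stable set polytopes have almost Gorenstein Ehrhart rings.
\end{abstract}

\maketitle

\section{Introduction}

A Cohen--Macaulay graded domain embeds into its canonical module by sending $1$ to an element of least degree.
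The ring is called almost Gorenstein when the number of generators of the cokernel reaches its upper bound, the multiplicity.
This notion is due to Goto, Takahashi, and Taniguchi (\cite{GTT}), and its relation to $h$-vectors was studied by Higashitani (\cite{Hig}).

Many toric rings in combinatorics are Ehrhart rings of $(0,1)$-polytopes.
Two of the main examples are the base rings of matroids and the rings of stable set polytopes.
The Gorenstein property has been characterized for matroids (\cite{LM}), for perfect graphs (\cite{OH}), and for the larger class of h-perfect graphs (\cite{MiyGor}).
The nearly Gorenstein property has been characterized for perfect and h-perfect graphs (\cite{HS,MiyNG}), and there is a structure theorem for nearly Gorenstein $(0,1)$-polytopes with the integer decomposition property (\cite{HKMM}).

The almost Gorenstein property has so far been treated one family at a time.
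It has been determined for the following rings, among others:
\begin{itemize}
    \item Hibi rings (\cite{MiyHibi}).
    \item Edge rings of complete multipartite graphs, that is, base rings of matroids of rank two (\cite{HigMat}).
    \item Ehrhart rings of the stable set polytopes of cycles (\cite{MiyCycle}).
    \item Edge rings of bipartite graphs (\cite{HatMat}).
\end{itemize}
To our knowledge, the problem has remained open for general matroids and for perfect graphs.
We solve it for both classes by means of a theorem on arbitrary lattice polytopes.

We need some terminology, which is explained in Section~\ref{subsec:ehrhart}.
Let $P$ be a lattice polytope with Ehrhart ring $\kk[P]$, and let $\tau$ be a lattice point of least degree in the interior of the cone over $P$.
We call a facet of $P$ \textit{remote} if its lattice distance from $\tau$ is at least two.
The ring $\kk[P]$ is Gorenstein exactly when no facet is remote.
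A facet is \textit{empty} if its only lattice points are its vertices, and \textit{spanning} if its lattice points affinely generate the lattice of its affine hull.

\begin{thm}\label{thm:main}
    Let $P$ be a lattice polytope such that $\kk[P]$ is almost Gorenstein.
    Then every remote facet of $P$ that is empty and spanning is a unimodular simplex.
    In particular, if $P$ is a $(0,1)$-polytope with the integer decomposition property, then all its remote facets are unimodular simplices.
\end{thm}

Thus, for such a $(0,1)$-polytope, almost Gorenstein implies Gorenstein as soon as no facet is a simplex.
For matroids, this leaves very few possibilities.
Loops and coloops do not affect the base ring, so we discard them.
The \textit{shape} of a matroid of rank two is the list of the sizes of its parallel classes.

\begin{thm}\label{thm:matroid}
    Let $M$ be a matroid on $n$ elements without loops or coloops.
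    The base ring of $M$ is almost Gorenstein if and only if it is Gorenstein, or $M$ or its dual has rank two and satisfies one of the following:
    \begin{enumerate}
        \item Its shape is $(2,m)$, $(1,1,m)$, or $(1,m,m)$ for some $m$.
        \item The number $n$ is even and every parallel class has size $1$ or $n/2-1$.
    \end{enumerate}
    In particular, if the rank and the corank of $M$ are at least three, then the base ring is almost Gorenstein only if it is Gorenstein.
\end{thm}

For graphs, there are more examples.
An \textit{odd hole} is an induced cycle of odd length at least five.
For a vertex $v$, let $A_v$ be the set of the other vertices that are not adjacent to $v$.

\begin{thm}\label{thm:graph}
    Let $G$ be an h-perfect graph with clique number $w$, and let $P_G$ be its stable set polytope.
    Then $\kk[P_G]$ is almost Gorenstein if and only if both of the following hold:
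    \begin{enumerate}
        \item If $Q$ is a maximal clique with $|Q|<w$, then the sets $A_v$ with $v\in Q$ are pairwise disjoint, and $(Q\setminus\{v\})\cup A_v$ is a clique of size $w$ for every $v\in Q$ with $A_v\ne\emptyset$.
        \item If $H$ is an odd hole with $(|H|,w)\ne(5,2)$, then every edge of $H$ lies in a clique of size $w$, and $|V(G)|=(w-1)|H|$.
    \end{enumerate}
    In particular, for a perfect graph the ring is almost Gorenstein if and only if \textup{(i)} holds.
\end{thm}

The proof of Theorem~\ref{thm:main} has three steps.
We first locate the generators of the canonical module in the parallelepipeds spanned by $\tau$ and the simplices of the boundary.
We then move these generators along a linear relation among the vertices of a facet.
This produces an interlacing condition of the kind that Beukers and Heckman (\cite{BeuHec}) and Beukers (\cite{Beu}) found for algebraic hypergeometric functions.
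Finally, a second-moment estimate for the sawtooth function modulo a prime shows that interlacing forces a lattice point that is not a vertex.
Sums of this function were applied to empty simplices by Morrison and Stevens (\cite{MS}).
No results of these three papers are needed below.

We also compute how far the $h$-vectors in Theorem~\ref{thm:graph} are from being symmetric (Corollary~\ref{cor:h-vector}).
Example~\ref{ex:cycle} recovers the known case of cycles, and Example~\ref{ex:diamond} shows that emptiness cannot be dropped from Theorem~\ref{thm:main}.

Section~\ref{sec:preliminaries} collects the facts we need on almost Gorenstein rings and on the polytopes involved.
Section~\ref{sec:main} contains three lemmas, the proofs of the theorems, and the examples.

\section{Preliminaries}\label{sec:preliminaries}

We work over an arbitrary field $\kk$.
The fractional part of a real number $c$ is written $\{c\}$.
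For $x\in\RR^E$ and $S\subset E$, we put $x(S):=\sum_{i\in S}x_i$, and $\one_S$ is the indicator vector of $S$.

\subsection{Almost Gorenstein Ehrhart rings}\label{subsec:ehrhart}

Our reference for the standard facts in this subsection is \cite[Chapters~4 and~6]{BH}.

Let $P\subset\RR^n$ be a lattice polytope of dimension $d\ge1$.
We identify $P$ with $P\times\{1\}\subset\RR^{n+1}$ and call the last coordinate the degree.
Let $\cone$ be the cone over $P$, and let $L$ be the lattice of integer points in its linear span.
The \textit{Ehrhart ring} $R=\kk[P]:=\kk[\cone\cap L]$ is a normal Cohen--Macaulay domain of dimension $d+1$.
It is finite over $\kk[R_1]$, and $R_1R$ is a reduction of its graded maximal ideal $\frakm$.
We say that $P$ has the \textit{integer decomposition property} (IDP) if $R=\kk[R_1]$.

Let $\Omega$ be the set of points of $L$ in the relative interior of $\cone$.
The monomials with exponents in $\Omega$ span the canonical module $\omega_R$ (\cite[Theorem~6.3.5]{BH}).
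Its minimal generators correspond to
\[
    \Gen:=\{x\in\Omega: x-y\notin\Omega\text{ for all nonzero }y\in\cone\cap L\},
\]
so the Cohen--Macaulay type of $R$ is $\type(R)=|\Gen|$.
Fix any point $\tau\in\Omega$ of least degree, and put $\delta:=\deg\tau$.
Then $\tau\in\Gen$, and the $a$-invariant of $R$ is $-\delta$.

For a facet $F$ of $P$, let $\lambda_F\colon L\to\ZZ$ be the surjective linear form that vanishes on $F$ and is non-negative on $P$.
Put
\[
    L_F:=\ker\lambda_F,\qquad N_F:=\lambda_F(\tau).
\]
Thus $F$ is remote if $N_F\ge2$, and spanning if its lattice points generate $L_F$.
We normalize the volume on $F$ so that a simplex with vertices $v_1,\dots,v_d\in F\cap L$ has volume $[L_F:\sum_i\ZZ v_i]$.
The simplex is \textit{unimodular} if this volume is one.
The facets of a $(0,1)$-polytope are empty, and the facets of an IDP polytope are spanning.

For a finitely generated graded $R$-module $C$, let $\mu(C)$ be its minimal number of generators and $e(C)$ its multiplicity with respect to $\frakm$.
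Both are zero if $C=0$.

\begin{defi}[{\cite[Definition~1.5]{GTT}}]
    The ring $R$ is \textit{almost Gorenstein} if $\mu(C)=e(C)$ for some exact sequence of graded $R$-modules
    \begin{equation}\label{eq:sequence}
        0\longrightarrow R\longrightarrow\omega_R(\delta)\longrightarrow C\longrightarrow0.
    \end{equation}
\end{defi}

In any such sequence, $C$ is zero or Cohen--Macaulay of dimension $d$ (\cite[Lemma~3.1]{GTT}), so $\mu(C)\le e(C)$.
Write the Hilbert series of $R$ as $h(t)/(1-t)^{d+1}$, where $h(t)=h_0+h_1t+\dots+h_st^s$ and $h_s\ne0$.
Then
\begin{equation}\label{eq:hilbert}
    \Hilb_C(t)=\frac{t^sh(t^{-1})-h(t)}{(1-t)^{d+1}}.
\end{equation}
The next proposition is the form that the numerical criterion of \cite[Corollary~2.7]{Hig} takes for Ehrhart rings.

\begin{prop}\label{prop:numerical}
    We have
    \begin{equation}\label{eq:bound}
        |\Gen|-1\le\sum_F(N_F-1)\Vol(F),
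    \end{equation}
    where $F$ runs over the facets of $P$, and equality holds if and only if $R$ is almost Gorenstein.
    Moreover, $R$ is Gorenstein if and only if no facet is remote, and $R$ is almost Gorenstein if $s\le1$.
\end{prop}
\begin{proof}
    The injection in \eqref{eq:sequence} sends $1$ to an element of least degree, so $\mu(C)=|\Gen|-1$.
    Since $R_1R$ is a reduction of $\frakm$, the multiplicity $e(C)$ is determined by \eqref{eq:hilbert}.
    Hence neither number depends on the injection, and we may send $1$ to the monomial with exponent $\tau$.

    This monomial annihilates $C$.
    Therefore every height-one prime in the support of $C$ is the monomial prime $\frakp_F$ of a facet $F$.
    The valuation of $R_{\frakp_F}$ is given on monomials by $\lambda_F$, so $C_{\frakp_F}$ has length $N_F-1$.
    If no facet is remote, then $\Omega=\tau+(\cone\cap L)$ and $C=0$.
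    Otherwise $C\ne0$.
    Since $R/\frakp_F=\kk[F]$ has multiplicity $\Vol(F)$, the associativity formula identifies $e(C)$ with the right-hand side of \eqref{eq:bound}.

    If $s=0$, then $C=0$.
    If $s=1$, then \eqref{eq:hilbert} gives $e(C)=h_1-1=\dim_\kk C_0\le\mu(C)$.
\end{proof}

\subsection{Base polytopes and stable set polytopes}\label{subsec:polytopes}

Let $M$ be a matroid on a set $E$.
Its \textit{base polytope} $P_M$ is the convex hull of the vectors $\one_B$, where $B$ is a basis.
It is IDP (\cite{Whi}), and $\kk[P_M]$ is the \textit{base ring} of $M$.
The polytopes of $M$ and of its dual are lattice isomorphic.
We use the following standard facts.

\begin{prop}[{see \cite[Section~2]{FS}}]\label{prop:matroid-faces}
    The polytope $P_M$ is the product of the base polytopes of the connected components of $M$, and adjacent vertices of $P_M$ differ by the exchange of one element.
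    If $M$ is connected, then $\dim P_M=|E|-1$, and the facets correspond to the sets $\emptyset\ne S\subsetneq E$ for which $M|S$ and $M/S$ are connected.
    The facet of $S$ is $P_{M|S}\times P_{M/S}$, and its linear form is $\rk(S)\deg x-x(S)$.
\end{prop}

Suppose that $M$ is connected and $P_M$ is a simplex.
Then any two bases differ by one exchange.
Hence either all bases contain a common set of size $\rk(M)-1$, or all lie in a common set of size $\rk(M)+1$.
It follows that $M$ has rank or corank at most one.

Now let $G$ be a finite simple graph on a nonempty set $V$, with clique number $w$.
Its \textit{stable set polytope} $P_G$ is the convex hull of the vectors $\one_S$, where $S$ is a stable set.
It has dimension $|V|$.
We identify an odd hole with its vertex set.
The graph $G$ is \textit{h-perfect} (\cite{SU}) if the cone over $P_G$ is defined by the non-negativity of the forms
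\[
    x_v,\qquad \lambda_Q(x):=\deg x-x(Q),\qquad \lambda_H(x):=\tfrac12(|H|-1)\deg x-x(H),
\]
where $v$ is a vertex, $Q$ is a maximal clique, and $H$ is an odd hole.
Perfect graphs are h-perfect (\cite{Chv}) and have no odd holes.

Let $H$ be an odd hole of length $2k+1$.
For each edge $e$ of $H$, there is a unique stable set $S_e\subset H$ of size $k$ that is disjoint from $e$.
It meets every other edge of $H$, and every stable subset of $H$ of size $k$ has this form.
If $p$ is an end of $e$ and $p'\notin e$ is its other neighbor in $H$, then
\begin{equation}\label{eq:swap}
    (S_e\setminus\{p'\})\cup\{p\}=S_{e'}\quad\text{for some edge }e'\ne e.
\end{equation}

\begin{prop}\label{prop:graph-faces}
    Let $G$ be h-perfect.
    Every maximal clique $Q$ and every odd hole $H$ defines a spanning facet of $P_G$, denoted by $F_Q$ or $F_H$.
    Moreover, for each $u\notin H$ there is an edge $e$ of $H$ such that $S_e\cup\{u\}$ is stable.
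\end{prop}
\begin{proof}
    For each $u\notin Q$, choose a non-neighbor $v(u)\in Q$.
    The stable sets $\{v\}$ with $v\in Q$ and $\{u,v(u)\}$ with $u\notin Q$ give a basis of the lattice $\ker\lambda_Q$.

    Let $|H|=2k+1$, and suppose that some $u\notin H$ has a neighbor in every $S_e$.
    Then $x(H)+x_u\le k$ on $P_G$.
    The point $\frac{k}{2k+1}\one_H+\varepsilon\one_{\{u\}}$ violates this inequality.
    For small $\varepsilon>0$, however, it satisfies the defining inequalities of $P_G$, because a clique meets $H$ in at most two vertices and every other odd hole has a vertex outside $H$.
    This is a contradiction, so we may choose an edge $e(u)$ with $S_{e(u)}\cup\{u\}$ stable.
    By \eqref{eq:swap}, the differences of the vectors $\one_{S_e}$ generate $\{x\in\ZZ^H:x(H)=0\}$.
    Hence the $|V|$ stable sets $S_e$ and $S_{e(u)}\cup\{u\}$ give a basis of $\ker\lambda_H$.
\end{proof}

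For an h-perfect graph, we always take $\tau=(\one_V,w+1)$.
The coordinate facets are then not remote, and
\begin{equation}\label{eq:distances}
    N_{F_Q}=w+1-|Q|,\qquad N_{F_H}=\tfrac12(|H|-1)(w-1)-1.
\end{equation}
These numbers are positive, so $\tau\in\Omega$.
A clique of size $w$ shows that no point of $\Omega$ has smaller degree.
Thus the remote facets are exactly those of the cliques and holes that appear in conditions (i) and (ii) of Theorem~\ref{thm:graph}.

\section{Remote facets and classifications}\label{sec:main}

\subsection{Key lemmas}

We keep the notation of Section~\ref{subsec:ehrhart}.
A \textit{boundary simplex} is a $(d-1)$-dimensional lattice simplex contained in a facet of $P$.
For a boundary simplex $\sigma\subset F$ with vertices $v_1,\dots,v_d$, put
\[
    B(\sigma):=L\cap\Bigl\{c\tau+\sum_{i=1}^dc_iv_i:\ 0<c<1,\ 0\le c_i<1\Bigr\}\subset\Omega\setminus\{\tau\}.
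\]
The half-open parallelepiped spanned by $\tau,v_1,\dots,v_d$ contains $N_F\Vol(\sigma)$ lattice points, and $\Vol(\sigma)$ of them have $c=0$.
Hence
\begin{equation}\label{eq:box-size}
    |B(\sigma)|=(N_F-1)\Vol(\sigma).
\end{equation}
Our first lemma compares these sets with the generators of the canonical module.

\begin{lem}\label{lem:box}
    Suppose that $R$ is almost Gorenstein, and let $\sigma$ be any boundary simplex.
    Then $B(\sigma)\subset\Gen$, and all coefficients $c_i$ of every point of $B(\sigma)$ are nonzero.
\end{lem}
\begin{proof}
    Take a placing triangulation of $P$ in which the vertices of $\sigma$ are placed first (see \cite[Section~4.3]{DRS}).
    It induces a lattice triangulation of the boundary of $P$.
    Let $\mathcal T$ be the set of maximal simplices of the latter, so that $\sigma\in\mathcal T$.

    Let $x\in\Gen\setminus\{\tau\}$, and put $c:=\min_F\lambda_F(x)/N_F>0$.
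    Then $x-c\tau$ lies on the boundary of $\cone$.
    Hence $x=c\tau+\sum_ic_iv_i$ with $c_i\ge0$, where the $v_i$ are the vertices of some $\rho\in\mathcal T$.
    If $c\ge1$, then $x-\tau$ is a nonzero point of $\cone\cap L$.
    If $c_i\ge1$, then $x-v_i\in\Omega$.
    Both contradict $x\in\Gen$, so $x\in B(\rho)$.
    We have shown that
    \[
        \Gen\setminus\{\tau\}\subset\bigcup_{\rho\in\mathcal T}B(\rho).
    \]
    By \eqref{eq:box-size} and Proposition~\ref{prop:numerical}, the left-hand side has $\sum_{\rho\in\mathcal T}|B(\rho)|$ elements.
    Therefore the sets $B(\rho)$ are pairwise disjoint and contained in $\Gen$.

    Each face of $\sigma$ of codimension one lies in a second simplex $\rho\in\mathcal T$.
    A point of $B(\sigma)$ with a zero coefficient would thus also lie in such a $B(\rho)$, which is impossible.
\end{proof}

Lemma~\ref{lem:box} applies to all boundary simplices at once, including those that overlap.
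The next lemma uses this for the simplices spanned by $d+1$ points of one facet.

\begin{lem}\label{lem:interlace}
    Suppose that $R$ is almost Gorenstein.
    Let $p_0,\dots,p_d$ be lattice points of a facet $F$ whose affine hull has dimension $d-1$, and let $\sum_la_lp_l=0$ be a nonzero integral relation.
    Suppose that $c\tau+\sum_lc_lp_l\in L$, where $0<c<1$ and $c_l\in\RR$.
    Call $t\in\RR$ critical for $l$ if $a_l\ne0$ and $c_l+ta_l\in\ZZ$, and put
    \[
        f(t):=\sum_{l=0}^d\{c_l+ta_l\}.
    \]
    \begin{enumerate}
        \item No number is critical for two different indices.
        \item There is a constant $\kappa$ such that $f(t)=\kappa$ for all critical $t$, and $f(t)\in\{\kappa,\kappa+1\}$ for all $t$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Consider the point
    \[
        x(t):=c\tau+\sum_l\{c_l+ta_l\}p_l
        =\Bigl(c\tau+\sum_lc_lp_l\Bigr)-\sum_l\lfloor c_l+ta_l\rfloor p_l.
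    \]
    It lies in $\Omega$ and has degree $c\delta+f(t)$.
    Suppose that $t$ is critical for $l$.
    The relation among the $d+1$ points is unique up to a scalar and $a_l\ne0$, so the points other than $p_l$ span a boundary simplex $\sigma$.
    We have $x(t)\in B(\sigma)$.
    By Lemma~\ref{lem:box}, $x(t)\in\Gen$ and the other $d$ fractional parts are nonzero.
    This proves (i).

    The critical numbers form a nonempty discrete periodic set, and $x$ is constant on each complementary interval.
    If $t$ is critical for $l$, then by (i) the function $x$ equals $x(t)$ on one of the two adjacent intervals and $x(t)+p_l$ on the other.

    Let $t<t'$ be consecutive critical numbers, critical for $l$ and $l'$, and let $y$ be the value of $x$ between them.
    Then
    \[
        y-x(t)\in\{0,p_l\},\qquad y-x(t')\in\{0,p_{l'}\}.
    \]
    If exactly one of these differences were zero, then $x(t)$ and $x(t')$ would differ by a lattice point of $P$.
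    This cannot happen, since both lie in $\Gen$.
    Hence $\deg x(t)=\deg x(t')$, and $\deg y$ exceeds this number by zero or one.
    This proves (ii).
\end{proof}

The last lemma gives a sufficient condition.
It produces generators in arithmetic progression starting from $\tau$ and compares their number with the multiplicity.
This argument was used for bipartite edge rings in \cite[Proof of Theorem~1.1]{HatMat}.

\begin{lem}\label{lem:sufficient}
    Suppose that every remote facet $F$ is a unimodular simplex and admits a vector $z_F\in L$ with the following properties:
    \begin{enumerate}[label=(\alph*)]
        \item The sum of the vertices of $F$ is $\tau+N_Fz_F$.
        \item The line $\RR z_F$ is the common kernel, in $\RR L$, of a family of integral linear forms that are non-negative on $\cone$ and take the value $1$ at $\tau$.
    \end{enumerate}
    Then $R$ is almost Gorenstein, and
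    \begin{equation}\label{eq:defect}
        t^sh(t^{-1})-h(t)=(1-t)\sum_{F\text{ remote}}\ \sum_{i=1}^{N_F-1}t^{\,i\deg z_F}.
    \end{equation}
\end{lem}
\begin{proof}
    Let $F$ be remote, with vertices $v_1,\dots,v_d$, and let $1\le i<N_F$.
    By (a),
    \[
        x:=\tau+iz_F=\Bigl(1-\frac{i}{N_F}\Bigr)\tau+\frac{i}{N_F}(v_1+\dots+v_d)\in\Omega\setminus\{\tau\}.
    \]
    Subtracting from $x$ the largest multiple of $\tau$ that keeps it in $\cone$ leaves a relative interior point of the cone over $F$.
    Hence $x$ determines $F$ and $i$.
    Also, $\lambda_F(z_F)=-1$ by (a), and $\deg z_F\ge0$ by the choice of $\tau$.

    Suppose that $x-y\in\Omega$ with $y\in\cone\cap L$.
    Each form $\lambda$ in (b) is positive on $\Omega$ and has $\lambda(x)=1$, so $\lambda(y)=0$.
    Hence $y=cz_F$ for some $c\in\RR$.
    From $\lambda_F(y)\ge0$ we get $c\le0$, so $\deg y\le0$ and $y=0$.
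    Thus $x\in\Gen$.

    We have found $\sum_F(N_F-1)$ points of $\Gen\setminus\{\tau\}$.
    Since the remote facets have volume one, equality holds in \eqref{eq:bound}.
    So $R$ is almost Gorenstein, and these points give the minimal generators of $C$.
    After extending $\kk$, the module $C$ is free of rank $e(C)$ over a polynomial ring in $d$ linear forms.
    As $e(C)=\mu(C)$, a homogeneous basis is a minimal system of generators of $C$ over $R$.
    Comparing with \eqref{eq:hilbert} gives \eqref{eq:defect}.
\end{proof}

\subsection{Proofs of the main results}

We begin with the theorem on facets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $F$ be remote, empty, and spanning.
    Its vertices generate $L_F$, so it is enough to show that $F$ is a simplex.
    Suppose that it is not.

    Fix a prime $q$ dividing $N_F$.
    Choose vertices $p_1,\dots,p_d$ of $F$ that form a basis of $L_F/qL_F$.
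    They are linearly independent over $\RR$.
    Let $p_0$ be another vertex of $F$, and let $\sum_{l=0}^da_lp_l=0$ be a relation whose coefficients are integers with greatest common divisor one.
    Since $\lambda_F$ is surjective and $q$ divides $\lambda_F(\tau)$, we have $\tau\in L_F+qL$.
    Hence there are integers $b_l$ with
    \begin{equation}\label{eq:torsion}
        \tau+\sum_{l=0}^db_lp_l\in qL.
    \end{equation}
    Put $I:=\{l:q\nmid a_l\}$ and $\nu:=|I|\ge1$.

    We first use emptiness.
    For $1\le m<q$, the point
    \[
        y_m:=\sum_{l\in I}\{ma_l/q\}\,p_l=-\sum_{l=0}^d\lfloor ma_l/q\rfloor p_l
    \]
    belongs to $L$ and has positive degree.
    If its degree were one, it would be a lattice point of $F$ and a proper convex combination of distinct vertices.
    Therefore
    \begin{equation}\label{eq:degrees}
        \deg y_m\ge2,\qquad \deg y_m+\deg y_{q-m}=\nu.
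    \end{equation}
    In particular, $\nu\ge4$.

    Define $\psi\colon\FF_q\to\RR$ by $\psi(0)=0$ and $\psi(j)=j/q-1/2$ for $1\le j<q$.
    Then
    \[
        \sum_{j\in\FF_q}\psi(j)=0,\qquad
        D:=\sum_{j\in\FF_q}\psi(j)^2=\frac{(q-1)(q-2)}{12q}.
    \]
    For $k,m\in\FF_q$, put
    \[
        \Psi(k,m):=\sum_{l\in I}\psi(kb_l+ma_l).
    \]
    Since $a_l\ne0$ in $\FF_q$ for $l\in I$, we have $\sum_m\Psi(k,m)=0$ for every $k$.

    Fix $1\le k<q$.
    By \eqref{eq:torsion}, Lemma~\ref{lem:interlace} applies with $c=k/q$ and $c_l=kb_l/q$.
    For each $l\in I$, exactly one $m\in\FF_q$ satisfies $kb_l+ma_l=0$, and $m/q$ is then critical for $l$.
    By Lemma~\ref{lem:interlace} (i), these $\nu$ values of $m$ are distinct.
    Hence $\nu\le q$, and the linear forms $(k,m)\mapsto kb_l+ma_l$ with $l\in I$ are pairwise linearly independent over $\FF_q$.
    Moreover,
    \[
        f(m/q)=\sum_{l\notin I}\{kb_l/q\}+\Psi(k,m)+\frac12\,\bigl|\{l\in I:kb_l+ma_l\ne0\text{ in }\FF_q\}\bigr|.
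    \]
    The first sum does not depend on $m$.
    The last term is $(\nu-1)/2$ at the $\nu$ values of $m$ just found, and $\nu/2$ at the others.
    By Lemma~\ref{lem:interlace} (ii), there is a number $\eta$ such that $\Psi(k,m)=\eta$ at the former values and $\Psi(k,m)=\eta\pm1/2$ at the latter.
    As $\Psi(k,\cdot)$ has mean zero, we obtain
    \begin{equation}\label{eq:line}
        \sum_m\Psi(k,m)^2\le\sum_m\bigl(\Psi(k,m)-\eta\bigr)^2=\frac{q-\nu}{4}\qquad(k\ne0).
    \end{equation}

    By pairwise independence, the $\nu$ summands of $\Psi$ are orthogonal functions on $\FF_q^2$.
    Hence $\sum_{k,m}\Psi(k,m)^2=\nu qD$.
    On the other hand, $\Psi(0,\cdot)$ is the sum of the $\nu$ functions $m\mapsto\psi(ma_l)$, each of squared norm $D$.
    By \eqref{eq:line} and the triangle inequality,
    \begin{equation}\label{eq:moment}
        \nu qD-\frac{(q-1)(q-\nu)}{4}\ \le\ \sum_m\Psi(0,m)^2\ \le\ \nu^2D.
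    \end{equation}

    Suppose first that $\nu=q$.
    Then the two bounds in \eqref{eq:moment} agree, so the functions $m\mapsto\psi(ma_l)$ with $l\in I$ coincide.
    Thus these $a_l$ are all congruent modulo $q$.
    Choosing $m$ with $ma_l\equiv1$ gives $\deg y_m=\nu/q=1$, contrary to \eqref{eq:degrees}.

    Suppose now that $\nu<q$.
    Comparing the two bounds in \eqref{eq:moment} gives $\nu D\le(q-1)/4$, that is, $(\nu-3)q\le2\nu$.
    Since $q>\nu\ge4$, this forces $\nu=4$.
    By \eqref{eq:degrees}, $\Psi(0,m)=\deg y_m-2=0$ for all $m\ne0$, and also $\Psi(0,0)=0$.
    The first inequality in \eqref{eq:moment} now reads $(q-2)/3\le(q-4)/4$, which is false.
    Hence $F$ is a simplex.
\end{proof}

Together with Proposition~\ref{prop:numerical}, the theorem gives the following.

\begin{cor}\label{cor:no-simplex}
    Let $P$ be an IDP $(0,1)$-polytope such that $\kk[P]$ is almost Gorenstein.
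    Then $\type(\kk[P])=1+\sum_F(N_F-1)$.
    If no facet of $P$ is a simplex, then $\kk[P]$ is Gorenstein.
\end{cor}

We turn to the two classifications.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
    Suppose that $\kk[P_M]$ is almost Gorenstein but not Gorenstein.
    By Corollary~\ref{cor:no-simplex}, some facet of $P_M$ is a simplex.
    We use Proposition~\ref{prop:matroid-faces} and the fact that a product of two polytopes of positive dimension is not a simplex.

    Assume that $M$ is disconnected.
    The polytope of each component has positive dimension, so $P_M$ must be the product of a segment and a simplex.
    Thus one component is a pair of parallel elements, and the other has rank or corank one.
    So $M$ or its dual has rank two and shape $(2,m)$.

    Assume that $M$ is connected.
    If the facet $P_{M|S}\times P_{M/S}$ is a simplex, then $|S|=1$ or $|S|=n-1$.
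    So for some element $e$, one of $M/e$ and $M\setminus e$ is connected and has a simplex as its base polytope.
    This minor has rank or corank at most one, and hence $M$ has rank or corank at most two.
    In rank or corank one, the base ring is a polynomial ring.
    After dualizing, we may therefore assume that $M$ has rank two.
    It has at least three parallel classes, since it is connected.
    If $n\le4$, its shape is $(1,1,1)$, $(1,1,2)$, or $(1,1,1,1)$, all of which are in our list.
    So let $n\ge5$.

    If $M\setminus e$ has at least three parallel classes, then $x_e$ defines the facet $P_{M\setminus e}$.
    This is not a simplex, because $M\setminus e$ is connected of rank two and corank at least two.
    Theorem~\ref{thm:main} gives $\tau_e=1$.
    This applies to every $e$, unless $M$ has exactly three classes and $\{e\}$ is one of them.
    Next, a class $A$ with $|A|\ge2$ defines a facet that is the product of simplices of dimensions $|A|-1$ and $n-|A|-1\ge1$.
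    This facet is not remote either, so $|A|=\tau(A)=\delta-1$.
    If $M$ has exactly three classes and one is a singleton, its shape is thus $(1,1,m)$ or $(1,m,m)$.
    In all other cases, $\tau_e=1$ for every $e$, so $n=2\delta$ and (ii) holds.

    We now prove the converse.
    For the shapes $(2,m)$ and $(1,1,m)$, the polytope is a prism over a unimodular $(m-1)$-simplex or a lattice pyramid over this prism.
    Then $h(t)=1+(m-1)t$, and Proposition~\ref{prop:numerical} applies.

    In the remaining cases, $M$ is connected of rank two.
    The cone $\cone$ is defined in the hyperplane $x(E)=2\deg x$ by $x_e\ge0$ and $x(A)\le\deg x$, where $A$ runs over the parallel classes.
    In case (ii), we may take $\tau=(\one_E,n/2)$.
    For the shape $(1,m,m)$ with $m\ge2$ and singleton class $\{e\}$, we may take $\tau=(\one_E+\one_{\{e\}},m+1)$; here $x_e$ does not define a facet, as $M\setminus e$ is disconnected.
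    In both cases, a remote facet $F$ is defined by a singleton class $\{e\}$, and $\tau_{e'}=1$ for all $e'\ne e$.
    This facet is the unimodular simplex with vertices $(\one_{\{e,e'\}},1)$ for $e'\ne e$, and $N_F=\delta-\tau_e$.
    Put $z_F:=(2\cdot\one_{\{e\}},1)$.
    Condition (a) of Lemma~\ref{lem:sufficient} holds because $2\delta-\tau_e=n-1$, and the forms $x_{e'}$ with $e'\ne e$ give (b).
    Hence the base ring is almost Gorenstein.
\end{proof}

The rank-two part of this proof gives a second derivation of the classification in \cite{HigMat}.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
    Put $V:=V(G)$.
    Suppose that $\kk[P_G]$ is almost Gorenstein.
    By Theorem~\ref{thm:main} and Proposition~\ref{prop:graph-faces}, each remote facet has exactly $|V|$ vertices.
    These must be the stable sets listed in the proof of that proposition.

    Let $Q$ be a maximal clique with $|Q|<w$, and put $N:=N_{F_Q}\ge2$.
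    Since no further stable set meets $Q$, each $u\notin Q$ has exactly one non-neighbor $v(u)$ in $Q$, and each $A_v$ with $v\in Q$ is a clique.
    Let $v\in Q$ with $A_v\ne\emptyset$.
    Then $Q':=(Q\setminus\{v\})\cup A_v$ is a clique.
    It is maximal, because every vertex outside it is $v$ or lies in $A_{v'}$ for some $v'\in Q\setminus\{v\}$.

    Suppose that $|Q'|<w$.
    Applied to $Q'$, the preceding argument shows that $v$ has exactly one non-neighbor in $Q'$.
    That is, $|A_v|=1$.
    Consider
    \[
        x:=\frac1N\,\tau+\Bigl(1-\frac1N\Bigr)\sum_{u\notin Q}(\one_{\{u,v(u)\}},1)+\sum_{v'\in Q}c_{v'}(\one_{\{v'\}},1),
    \]
    where $c_{v'}\in[0,1)$ is chosen to make $x_{v'}$ an integer.
    We have $x_u=1$ for $u\notin Q$ and $\deg x=x(Q)+1$, so $x\in B(F_Q)$.
    But $|A_v|=1$ gives $c_v=0$, contrary to Lemma~\ref{lem:box}.
    Hence $|Q'|=w$, and (i) holds.

    Let $H$ be an odd hole with $F_H$ remote.
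    Then each $u\notin H$ extends exactly one set $S_{e(u)}$ to a stable set, and $W_e:=\{u\notin H:e(u)=e\}$ is a clique for every edge $e$ of $H$.
    By \eqref{eq:swap}, each $u\in W_e$ is adjacent to both ends of $e$.
    Conversely, a common neighbor of the ends of $e$ lies outside $H$ and has a neighbor in every $S_{e'}$ with $e'\ne e$, so it belongs to $W_e$.
    Thus $e\cup W_e$ is a maximal clique.
    Some vertex of $H\setminus e$ is adjacent to neither end of $e$, so this clique has size $w$ by (i).
    It follows that $|V|=|H|+(w-2)|H|$, which proves (ii).

    Conversely, assume (i) and (ii).
    We verify the hypotheses of Lemma~\ref{lem:sufficient}.

    Let $Q$ be a maximal clique with $N:=N_{F_Q}\ge2$, and put $U_Q:=\{v\in Q:A_v\ne\emptyset\}$.
    This set is nonempty, and the sets $A_v$ with $v\in U_Q$ partition $V\setminus Q$ into cliques of size $N$.
    Hence the stable sets meeting $Q$ are just those in the proof of Proposition~\ref{prop:graph-faces}, and $F_Q$ is a unimodular simplex.
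    The sum of its vertices is $(\one_V+N\one_{U_Q},|V|)$, and $|V|=|Q|+N|U_Q|$.
    By \eqref{eq:distances}, condition (a) holds for
    \[
        z_{F_Q}:=(\one_{U_Q},|U_Q|-1).
    \]
    For (b), take the forms $x_u$ with $u\notin U_Q$ and the forms of the cliques $(Q\setminus\{v\})\cup A_v$ with $v\in U_Q$.
    A vector in their common kernel is supported on $U_Q$ and satisfies $x(U_Q)-x_v=\deg x$ for all $v\in U_Q$.
    It is therefore a multiple of $z_{F_Q}$, and $z_{F_Q}$ lies in this kernel.

    Let $H$ be an odd hole of length $2k+1$ with $N:=N_{F_H}\ge2$.
    For each edge $e$ of $H$, choose a clique $Q_e\supset e$ of size $w$.
    A vertex $u\in Q_e\setminus e$ lies outside $H$ and extends no $S_{e'}$ with $e'\ne e$.
    By Proposition~\ref{prop:graph-faces}, it extends $S_e$.
    The sets $Q_e\setminus e$ are thus pairwise disjoint, and they cover $V\setminus H$ because $|V|=(w-1)|H|$.
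    Hence the vertices of $F_H$ are the sets $S_e$ and $S_e\cup\{u\}$ with $u\in Q_e\setminus e$, and $F_H$ is a unimodular simplex.
    Each element of $H$ lies in $k(w-1)=N+1$ of these sets, and $|V|=w+1+2N$.
    So (a) holds for
    \[
        z_{F_H}:=(\one_H,2).
    \]
    For (b), take the forms $x_u$ with $u\notin H$ and the forms $\lambda_{Q_e}$.
    Their common kernel consists of the vectors supported on $H$ with $x(e)=\deg x$ for every edge $e$ of $H$.
    Since $H$ has odd length, this kernel is $\RR z_{F_H}$.
\end{proof}

Inserting the vectors $z_F$ of the last proof into \eqref{eq:defect}, we obtain the asymmetry of the $h$-vector.

\begin{cor}\label{cor:h-vector}
    Let $G$ be an h-perfect graph such that $\kk[P_G]$ is almost Gorenstein.
    Then $s=|V(G)|-w$ and
    \[
        t^sh(t^{-1})-h(t)=(1-t)\Biggl(\sum_Q\sum_{i=1}^{w-|Q|}t^{\,i(|U_Q|-1)}+\sum_H\sum_{i=1}^{N_{F_H}-1}t^{2i}\Biggr),
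    \]
    where $Q$ runs over the maximal cliques with $|Q|<w$ and $H$ over the odd holes.
\end{cor}

\subsection{Examples}

The first example contains the odd cycles treated in \cite{MiyCycle}.

\begin{ex}\label{ex:cycle}
    Let $k,w\ge2$.
    Start with a cycle $H$ of length $2k+1$, and enlarge each edge to a clique of size $w$ by adding $w-2$ new vertices.
    The resulting graph $G$ is h-perfect, since gluing two graphs along a clique requires no new inequalities (\cite[Theorem~4.1]{Chv}).
    All its maximal cliques have size $w$, its only odd hole is $H$, and it has $(w-1)|H|$ vertices.
    By Theorem~\ref{thm:graph}, $\kk[P_G]$ is almost Gorenstein.
    Its type is $k(w-1)-1$.
    The case $w=2$ is Miyazaki's theorem on odd cycles.
\end{ex}

For an almost Gorenstein edge ring of a bipartite graph, one has $h_i=h_{s-i}$ whenever $2\le i\le s/2$ (\cite[Theorem~1.2]{HatMat}).
The next example shows that this does not carry over to perfect graphs.

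\begin{ex}\label{ex:perfect}
    Let $k\ge3$.
    Let $G$ be the complement of the graph with vertices $u_i,v_i,v_i'$ for $1\le i\le k$ and edges
    \[
        \{u_i,u_j\}\quad(i\ne j),\qquad\{u_i,v_i\},\qquad\{v_i,v_i'\}.
    \]
    The latter graph is chordal, so $G$ is perfect.
    A maximal clique of $G$ contains exactly one of $v_i$ and $v_i'$ for each $i$.
    Unless it is $Q=\{v_1,\dots,v_k\}$, it also contains exactly one $u_i$.
    Thus $w=k+1$, and $Q$ is the only smaller maximal clique.
    Since $A_{v_i}=\{u_i,v_i'\}$, condition (i) of Theorem~\ref{thm:graph} holds.
    Hence $\kk[P_G]$ is almost Gorenstein of type two.
    Corollary~\ref{cor:h-vector} gives $s=2k-1$ and
    \[
        h_k=h_{k-1}+1,\qquad h_i=h_{s-i}\quad(0\le i\le k-2).
    \]
    So symmetry fails exactly in the middle.
\end{ex}

Finally, a remote facet that is spanning but not empty need not be a simplex.
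Pyramids over such quadrilaterals appear in Karpenkov's list of empty pyramids (\cite{Kar}).

\begin{ex}\label{ex:diamond}
    Let $F\subset\RR^3$ be the square with vertices $(0,1,2)$, $(1,0,2)$, $(2,1,2)$, and $(1,2,2)$.
    Let $P$ be the convex hull of $F$ and $(-1,-1,-2)$.
    The lattice points of $P$ are its five vertices, the center of $F$, and the origin, which is the only interior one.
    The normalized volume of $P$ is $16$, so
    \[
        h(t)=1+3t+11t^2+t^3.
    \]
    By \eqref{eq:hilbert}, $\Hilb_C(t)=8t/(1-t)^3$.
    Hence $\mu(C)\ge\dim_\kk C_1=8=e(C)$, and $\kk[P]$ is almost Gorenstein.
    The facet $F$ is spanning and has $N_F=2$.
\end{ex}

\end{document}
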